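# The positive weighted mass theorem from the Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the Chu–Zhu positive weighted mass theorem in dimensions 3 to 7, including rigidity. We do not assume the classical positive mass theorem, which is the special case of zero weight. We close up the ends by a plain cutoff and control the resulting curvature error with the Poincaré inequality. No density theorem and no elliptic theory on noncompact manifolds are needed. Decay is required only of the metric, the weight and their first derivatives.

## 1. Introduction

### The theorem

For a smooth metric $g$ and a smooth function $f$, write
$$d\mu=e^{-f}d\mathrm{vol}_g,\qquad P=P(g,f)=R_g+2\Delta f-|df|^2,\qquad \mathrm{Ric}_f=\mathrm{Ric}+\nabla^2f .$$

Let $M^n$ be a connected manifold without boundary. Assume it is the union of a compact domain and ends $E_1,\dots,E_\ell$, each identified with $\{x\in\mathbb R^n:|x|\ge r_0\}$. For $r>r_0$, let $M_r$ be the compact connected manifold obtained by deleting $\{|x|>r\}$ from every end. On $E_k$ put
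$$\varepsilon_k(\rho)=\sup_{\rho\le|x|\le2\rho}\big(|g-\delta|+|f|+\rho|\partial g|+\rho|\partial f|\big).$$
Let $S_\rho$ be the coordinate sphere of radius $\rho$ in $E_1$, with Euclidean area element $d\sigma$. Put
$$m(\rho)=\int_{S_\rho}(\partial_jg_{ij}-\partial_ig_{jj}+2\partial_if)\frac{x^i}{\rho}\,d\sigma,\qquad m=\liminf_{\rho\to\infty}m(\rho).$$

**Theorem.** *Let $3\le n\le7$. Suppose that $P\ge0$ and that, as $\rho\to\infty$,*
$$\varepsilon_k(\rho)\to0\ \text{ for every }k,\qquad \rho^{n-2}\varepsilon_1(\rho)^2\to0.\tag{1}$$
*Then $m\ge0$. If $m=0$, then $(M,g)$ is isometric to Euclidean space and $f\equiv0$.*

This contains the main theorem of Chu and Zhu [CZ, Theorem 1.1]. They assume that $g_{ij}-\delta_{ij}$ and $f$ lie in $W^{2,p}_{-\tau}$ on each end, with $p>n$ and $\tau>\frac{n-2}2$. Morrey's inequality on rescaled annuli then gives $\varepsilon_k(\rho)=O(\rho^{-\tau})$, so (1) holds whichever end is called $E_1$. Their weighted mass is the limit of the integral defining $m(\rho)$, with $\partial_if$ replaced by $e^{-f}\partial_if$. This replacement changes the integral by $O(\rho^{n-2-2\tau})=o(1)$, so their mass equals $m$. Their other hypotheses are not needed: the pointwise decay of $R_g$ and $\Delta f$, the integrability of $P$, and the extra decay for $n=3$.

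### Previous proofs

Baldauf and Ozuch [BO] introduced the weighted mass and treated spin manifolds. Chu and Zhu treated $3\le n\le7$ using a weighted density theorem, which rests on unique continuation, together with weighted minimal slicings.

The simplest previous proof I know is due to Law, Lopez and Santiago [LLS]; see [Mc, Or] for extensions. They observe that $\tilde g=e^{-2f/(n-1)}g$ has ADM mass $m$, in the normalization above, and that
$$R_{\tilde g}=e^{2f/(n-1)}\Big(P+\tfrac1{n-1}|df|^2\Big).\tag{2}$$
They then quote the classical positive mass theorem. That reduction is very short, but the quoted theorem is the case $f=0$ of the statement and carries all of its difficulty.

Without a spin assumption, the standard proof of the classical theorem is due to Schoen–Yau and Lohkamp [SY1, SY2, SY3, Lo]; see [Le]. It consists of:

1. elliptic theory in weighted spaces, with asymptotic expansions of solutions;
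2. a density theorem, which makes the ends harmonically flat;
3. Lohkamp's superharmonic deformation, which makes an end of negative mass exactly flat;
4. the minimal hypersurface obstruction to positive scalar curvature on connected sums with a torus;
5. for rigidity, two more deformations, each requiring a global elliptic solution and a computation of its effect on the mass.

The recent proofs in higher dimensions [BHHSZ, BW] must in addition handle singular hypersurfaces.

### What is new

The proof below removes steps 1–3 and the elliptic problems of step 5. It keeps step 4, which is proved in full in Section 2.

We do not try to preserve the pointwise inequality $P\ge0$ when closing up the ends. We track only Perelman's quadratic form
$$Q_D(w)=\int_D\big(4|dw|^2+Pw^2\big)\,d\mu .$$
By the Poincaré inequality, a potential of size $\varepsilon$ can be replaced in this form by its integral, at a cost of $O(\varepsilon^2)$. For the cutoff at radius $\rho$, that integral is $-m(\rho)$, up to scaling and another quadratic error. The same estimate (Lemma 2) handles the chosen end, the other ends, and rigidity.

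To my knowledge this direct passage from the torus obstruction to the mass theorem is new, also for $f=0$. It also dispenses with the decay of second derivatives assumed in [CZ] and [LLS].

Several ingredients are borrowed:

- The cutoff is that of [SY3], and closing an end with a torus is Lohkamp's idea [Lo].
- Lemma 1 is the Schoen–Yau descent [SY2, SY4] written with weights; compare [Fa, CZ].
- The form $Q$ and the variation with fixed measure are Perelman's [Pe]. Related forms are compared with the mass in [Ha, BW].
- Deforming in the direction of the Ricci tensor goes back to Bourguignon and to [SY1].

### Results used without proof

We use the following textbook facts: the Poincaré and trace inequalities, the existence of a positive first eigenfunction on a closed manifold, the maximum principle, the standard variation formulas, and the Bishop–Gromov theorem with its equality case.

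The only deep input, which is also used in [CZ] and in step 4 above, is the existence and regularity of area minimizers [FF, Si, Fe]:

> **(A)** In a closed oriented Riemannian manifold of dimension $2\le n\le7$, every nonzero class in $H_{n-1}(\,\cdot\,;\mathbb Z)$ has an area-minimizing representative. It is a finite sum, with positive integer multiplicities, of smooth, closed, connected, oriented, embedded, stable minimal hypersurfaces.

All functions below are smooth. The constants $C$ do not depend on $\rho$, $t$ or the test functions.

## 2. The torus obstruction

**Lemma 1.** *Let $N^n$ be closed, connected and oriented, with $1\le n\le7$. Suppose that $\beta_1,\dots,\beta_n\in H^1(N;\mathbb Z)$ satisfy $\langle\beta_1\smile\dots\smile\beta_n,[N]\rangle\ne0$. Then for every pair $(g,f)$ on $N$ there is a function $w>0$ with $Q_N(w)\le0$.*

*Proof.* We use induction on $n$. For $n=1$ take $w=e^{f/2}$. Then $Q_N(w)=\int_N2f''=0$.

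Let $n\ge2$, and let $w>0$ be a first eigenfunction of $Q_N$ in $L^2(\mu)$:
$$-4\Delta w+4\langle df,dw\rangle+Pw=\lambda w .$$
If $\lambda\le0$ we are done, so suppose $\lambda>0$. The equation says that $P(g,f-2\log w)=\lambda$. Replacing $f$ by $f-2\log w$, we therefore have $P>0$, and we derive a contradiction from this.

Apply (A) to the Poincaré dual of $\beta_n$ and the metric $e^{-2f/(n-1)}g$. The area of a hypersurface in this metric is its $e^{-f}$-weighted $g$-area. Some component $\Sigma$ of the minimizer satisfies $\langle\beta_1\smile\dots\smile\beta_{n-1},[\Sigma]\rangle\neq0$.

Let $\nu$, $\mathrm{II}$ and $H=\operatorname{div}_\Sigma\nu$ be the unit normal, second fundamental form and mean curvature of $\Sigma$ with respect to $g$. Give $\Sigma$ the restrictions of $g$ and $f$. The first and second variations of weighted area give $H=\partial_\nu f$ and
$$\int_\Sigma|d\phi|^2d\mu_\Sigma\ge\int_\Sigma\big(|\mathrm{II}|^2+\mathrm{Ric}_f(\nu,\nu)\big)\phi^2d\mu_\Sigma\quad\text{for all }\phi .$$
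We also have
$$R_\Sigma=R_g-2\mathrm{Ric}(\nu,\nu)+H^2-|\mathrm{II}|^2,\qquad \Delta_\Sigma f=\Delta f-\nabla^2f(\nu,\nu)-H\partial_\nu f,$$
and therefore
$$P_\Sigma=P-2\mathrm{Ric}_f(\nu,\nu)-|\mathrm{II}|^2+(H-\partial_\nu f)^2 .$$
Hence, for every $\phi>0$,
$$Q_\Sigma(\phi)\ge\int_\Sigma\big(2|d\phi|^2+P_\Sigma\phi^2\big)d\mu_\Sigma\ge\int_\Sigma\big(P+|\mathrm{II}|^2\big)\phi^2d\mu_\Sigma>0 .$$
This contradicts the induction hypothesis for $\Sigma$. ∎

## 3. Small potentials

Let $D$ be a compact connected manifold with boundary. Fix a pair $(g_0,f_0)$ on $D$, and let $\|\cdot\|$ be the $H^1$ norm of $g_0$. Fix a smooth probability measure on one component of $\partial D$, and let $\bar w$ be the mean of $w$ with respect to it.

We consider pairs $(g,f)$ with $\frac12g_0\le g\le2g_0$ and $|f-f_0|\le1$. For a function $V$, put
$$[V]=\sup\Big\{\Big|\int_DV\phi\psi\,d\mu\Big|:\ \|\phi\|,\|\psi\|\le1\Big\}.$$
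Note that $[V]\le C\max|V|$.

**Lemma 2.** *There are constants $b,C>0$, independent of $(g,f)$ and $V$, with the following property. If $V\le P(g,f)$ and $[V]\le b$, then*
$$Q_D(w)\ge\Big(\int_DV\,d\mu-C[V]^2\Big)\bar w^2\quad\text{for all }w .$$

*Proof.* Write $w=\bar w+v$. Since $\bar v=0$, the Poincaré and trace inequalities give $b>0$ with $4\int_D|dv|^2d\mu\ge2b\|v\|^2$. Expanding $w^2$, we get
$$Q_D(w)\ge2b\|v\|^2+\bar w^2\int_DV\,d\mu-2[V]\,\|1\|\,|\bar w|\,\|v\|-[V]\,\|v\|^2 .$$
Now use $[V]\le b$ and
$$2[V]\,\|1\|\,|\bar w|\,\|v\|\le b\|v\|^2+b^{-1}\|1\|^2[V]^2\bar w^2 .\qquad∎$$

## 4. Capping the ends

We use two closed model manifolds $(X,\gamma)$. Each contains a distinguished Euclidean ball $\{|y|\le3\}$.

- For $E_1$, the model is the flat torus $\mathbb R^n/(8\mathbb Z)^n$.
- For each other end, it is a convex sphere in $\mathbb R^{n+1}$ with a flat face. For example, take $\{(y,z):\theta(|y|)+z^2=1\}$, where $\theta\not\equiv0$ is smooth, convex and zero on $[0,3]$, and take the ball in the face $z=1$. Here $R_\gamma\ge0$ by convexity, and $R_\gamma>0$ at a point farthest from the origin.

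Let $D$ be $X$ with the open unit ball removed, and let $A=\{1\le|y|\le2\}\subset D$. Let $\bar w$ be the Euclidean mean of $w$ over $\partial D$. Fix a cutoff $\chi:D\to[0,1]$ that equals $1$ near $|y|=1$ and is supported in $\{1\le |y|<2\}$.

For large $\rho$, define the *cap* of the end $E_k$ to be $D$ with the pair
$$\hat g=\gamma+\chi(y)\big(g_{ij}(\rho y)-\delta_{ij}\big)dy^idy^j,\qquad\hat f=\chi(y)f(\rho y).$$

**Lemma 3.** *Assume (1). For all large $\rho$, the form of $(\hat g,\hat f)$ satisfies, for all $w$,*
$$Q_D(w)\ge-\big(\rho^{2-n}m(\rho)+C\varepsilon_1(\rho)^2\big)\bar w^2\quad\text{on the torus cap,}$$
*and $Q_D(w)\ge0$ on each spherical cap.*

*Proof.* Put $\varepsilon=\varepsilon_k(\rho)$. The pair $(\hat g,\hat f)$ is within $C\varepsilon$ of $(\gamma,0)$ in $C^1$. Write $P(\hat g,\hat f)=R_\gamma+Z$. Then $Z$ is supported in $A$, where it equals $P(\hat g,\hat f)$.

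In coordinates on $A$, the terms of $Z$ that contain second derivatives are
$$\hat g^{ia}\hat g^{jl}(\partial_i\partial_j\hat g_{al}-\partial_i\partial_a\hat g_{jl})+2\hat g^{ia}\partial_i\partial_a\hat f .$$
All other terms are quadratic in $(\partial\hat g,\partial\hat f)$. By the product rule, $Z\,d\mu=(\partial_iY^i+F)\,dy$, where $|F|\le C\varepsilon^2$ and
$$\begin{aligned}Y^i&=e^{-\hat f}\sqrt{\det\hat g}\;\hat g^{ia}\big(\hat g^{jl}(\partial_j\hat g_{al}-\partial_a\hat g_{jl})+2\partial_a\hat f\big)\\&=\partial_j\hat g_{ij}-\partial_i\hat g_{jj}+2\partial_i\hat f+O(\varepsilon^2).\end{aligned}$$
In particular $|Y|\le C\varepsilon$. Since $Y=0$ near $|y|=2$, every function $u$ satisfies
$$\int_DZu\,d\mu=-\int_{|y|=1}u\,Y^iy^i\,d\sigma+\int_A\big(Fu-Y^i\partial_iu\big)\,dy.\tag{3}$$
Take $u=\phi\psi$ in (3). The Cauchy–Schwarz and trace inequalities give $[Z]\le C\varepsilon$.

*Torus cap.* Taking $u=1$ in (3) and substituting $x=\rho y$ gives
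$$\int_DZ\,d\mu=-\rho^{2-n}m(\rho)+O(\varepsilon^2).$$
Apply Lemma 2 with $V=Z$.

*Spherical cap.* For $0<t\le1$ take $V=tR_\gamma+Z\le P(\hat g,\hat f)$. Then
$$[V]\le C(t+\varepsilon),\qquad\int_DV\,d\mu\ge t\int_XR_\gamma\,d\mathrm{vol}_\gamma-C\varepsilon .$$
Since $\int_XR_\gamma\,d\mathrm{vol}_\gamma>0$, we can fix $t$ so small that, for all sufficiently small $\varepsilon$, Lemma 2 applies and its coefficient of $\bar w^2$ is positive. ∎

## 5. The mass bound

Write $\bar w_r$ for the Euclidean mean of $w$ over $S_r\subset E_1$. The next statement allows $P$ to be negative on a compact set, which we will need for rigidity.

**Proposition 4.** *Let $M$ be orientable, let $3\le n\le7$, and let $(g,f)$ satisfy (1). Suppose that for some $s>r_0$ and $\kappa\ge0$ we have $P\ge0$ outside $M_s$, and*
$$Q_{M_s}(w)\ge\kappa\,\bar w_s^2\quad\text{for all }w .$$
*Then $m\ge0$. If $\kappa>0$, then $m>0$.*

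*Proof.* Let $\rho>s$ be large. Attach to each boundary sphere of $M_\rho$ its rescaled cap $(D,\rho^2\hat g,\hat f)$, using $x=\rho y$. Near $\partial D$ the rescaled cap agrees with $(g,f)$. So we obtain a smooth pair on a closed, connected, orientable manifold $N$.

Collapsing the complement of the torus cap to a point gives a map $N\to T^n$ of degree $\pm1$. The pullbacks of the generators of $H^1(T^n;\mathbb Z)$ satisfy the hypothesis of Lemma 1. Hence there is a function $w>0$ on $N$ with $Q_N(w)\le0$.

Let $\Omega=\{s\le|x|\le\rho\}\subset E_1$ and $\omega=|S^{n-1}|$. Integration along rays and the Cauchy–Schwarz inequality give
$$(\bar w_\rho-\bar w_s)^2\le\Big(\frac1\omega\int_\Omega|\partial w|\,|x|^{1-n}dx\Big)^2\le\frac{s^{2-n}}{(n-2)\,\omega}\int_\Omega|\partial w|^2dx .$$
On $E_1$ the metric $g$ is uniformly equivalent to $\delta$, and $f$ is bounded. Since $P\ge0$ outside $M_s$, it follows that
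$$Q_{M_\rho\setminus M_s}(w)\ge c\,(\bar w_\rho-\bar w_s)^2,$$
with $c>0$ independent of $\rho$ and $w$.

Now add the contributions of $M_s$, of $M_\rho\setminus M_s$ and of the caps. Multiplying a metric by $\rho^2$ multiplies $Q$ by $\rho^{n-2}$, so Lemma 3 gives
$$0\ge Q_N(w)\ge\kappa\,\bar w_s^2+c\,(\bar w_\rho-\bar w_s)^2-\big(m(\rho)+C\rho^{n-2}\varepsilon_1(\rho)^2\big)\bar w_\rho^2 .$$
The first two terms on the right add up to at least $\frac{\kappa c}{\kappa+c}\bar w_\rho^2$. Dividing by $\bar w_\rho^2>0$, we get
$$m(\rho)\ge\frac{\kappa c}{\kappa+c}-C\rho^{n-2}\varepsilon_1(\rho)^2 .$$
Let $\rho\to\infty$ and use (1). ∎

## 6. Proof of the Theorem

In Steps 1 and 2 we may assume that $M$ is orientable. Otherwise, pass to the orientation double cover. The ends are simply connected, so each lifts to two copies of itself, and the hypotheses and $m$ are unchanged. The conclusion of Step 2 is local, so it descends to $M$.

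**Step 1: $m\ge0$.** Since $P\ge0$, Proposition 4 applies with $\kappa=0$.

**Step 2: if $m=0$, then $P=0$ and $\mathrm{Ric}_f=0$.** Fix $s>r_0$ and a function $\eta\ge0$ with compact support in the interior of $M_s$. Put $h=-\eta\,\mathrm{Ric}_f$ and $g_t=g+th$ for small $t$. Define $f_t$ by
$$e^{-f_t}d\mathrm{vol}_{g_t}=d\mu .$$
Outside $M_s$ we have $(g_t,f_t)=(g,f)$. So this pair satisfies (1), has $P\ge0$ outside $M_s$, and has mass zero.

At $t=0$ we have $\partial_tf_t=\frac12\operatorname{tr}h$, and the standard variation formulas give
$$\begin{aligned}\partial_tR&=-\Delta\operatorname{tr}h+\operatorname{div}\operatorname{div}h-\langle\mathrm{Ric},h\rangle,\\ \partial_t(2\Delta f)&=\Delta\operatorname{tr}h-2\langle\nabla^2f,h\rangle-2\langle\operatorname{div}h,df\rangle+\langle d\operatorname{tr}h,df\rangle,\\ \partial_t(-|df|^2)&=h(\nabla f,\nabla f)-\langle d\operatorname{tr}h,df\rangle .\end{aligned}$$
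Their sum is the pointwise form of Perelman's formula [Pe, §1]:
$$\partial_t\big|_{t=0}P(g_t,f_t)=e^f\nabla^i\nabla^j(e^{-f}h_{ij})-\langle\mathrm{Ric}_f,h\rangle .$$
The first term on the right has $\mu$-integral zero.

For small $t>0$ set
$$V_t=P(g_t,f_t)-(1-t)P(g,f)\le P(g_t,f_t).$$
Since $V_0=0$, we have $[V_t]=O(t)$ on $M_s$. Moreover,
$$\int_{M_s}V_t\,d\mu=tI+O(t^2),\qquad I=\int_{M_s}\big(P+\eta|\mathrm{Ric}_f|^2\big)d\mu\ge0 .$$
By Lemma 2 with $D=M_s$, the form of $(g_t,f_t)$ satisfies
$$Q_{M_s}(w)\ge(tI-Ct^2)\,\bar w_s^2 .$$
If $I>0$, then for small $t$ Proposition 4 shows that $(g_t,f_t)$ has positive mass, a contradiction. So $I=0$. As $s$ and $\eta$ were arbitrary, $P=0$ and $\mathrm{Ric}_f=0$ on $M$.

**Step 3: if $m=0$, then $f\equiv0$ and $(M,g)$ is Euclidean.** By Step 2,
$$\Delta e^{-f}=(|df|^2-\Delta f)\,e^{-f}=(\operatorname{tr}\mathrm{Ric}_f-P)\,e^{-f}=0 .$$
Since $e^{-f}\to1$ in every end, the maximum principle gives $f\equiv0$. Hence $\mathrm{Ric}=0$.

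Because $g\to\delta$ in the ends, $(M,g)$ is complete, and for any point $o\in M$,
$$\liminf_{r\to\infty}\frac{\mathrm{vol}\,B_g(o,r)}{\mathrm{vol}\,B_{\mathbb R^n}(0,r)}\ge1 .$$
By the equality case of the Bishop–Gromov theorem, $(M,g)$ is isometric to $\mathbb R^n$. ∎

**Remark.** The bound $n\le7$ enters only through Lemma 1, applied to a manifold $N$ with a map of degree $\pm1$ to $T^n$. If the conclusion of that lemma fails, its proof produces a pair with $P>0$, and (2) then gives a metric of positive scalar curvature on $N$. The preprint [BZ] excludes such metrics in all dimensions. Granting that result, Sections 3–6 prove the Theorem for every $n\ge3$. Nothing above depends on this remark.
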